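\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\ee}{\mathbf e}
\newcommand{\T}{\Theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}{\theta_{\rm null}}
\newcommand{\Sn}{\mathcal S_{\rm null}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Degenerate singularities of theta divisors in every dimension}
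\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset\A_g$ be the locus of principally polarized abelian varieties whose theta divisor has a singular point with degenerate Hessian. Farkas, Grushevsky, Salvati Manni and Verra found its components for $g=4,5$. We prove that $H$ has exactly two irreducible components for every $g\ge6$. More generally, for $g\ge\binom{r+1}2+5$, the locus where some singular point has Hessian of corank at least $r$ has exactly two irreducible components, both of codimension $\binom{r+1}2+1$. We determine the general singularity on each component and compute the classes of the corresponding cycles.
\end{abstract}
\maketitle

\section*{Introduction}

The principally polarized abelian varieties (ppav) whose theta divisor is singular are parameterized by the Andreotti--Mayer divisor $N_0\subset\A_g$, see \cite{AM}, \cite{Mu}. Debarre \cite{De} proved that for $g\ge4$ it has two components, $\tn$ and $N_0'$, according to whether or not the singular point is two-torsion. On both, the singularities are generically ordinary double points.

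The next stratum is the locus $H$ where a worse singularity appears. It contains the locus $\tn^{g-1}$ where this happens at an even two-torsion point; in \cite{GS1} the latter was identified with a part of $\tn\cap N_0'$ considered by Debarre. Farkas, Grushevsky, Salvati Manni and Verra \cite{FGSV} computed the class of $H$ for all $g$ and showed that $H=\tn^3$ for $g=4$. Using the Prym map, they proved that for $g=5$ the locus $H$ has two components, $\tn^4$ and $H_1$. For higher $g$ they showed that $H\ne\tn^{g-1}$, and the growth of the classes led them to expect many further components \cite[Section 4]{FGSV}. We prove that there is only one.

\begin{thm}\label{thm:H}
For every $g\ge6$ the locus $H$ has exactly two irreducible components, $\tn^{g-1}$ and $H_1$, both of codimension two. For a general point of $H_1$, the singularities of $\T$ other than ordinary double points are two opposite points of type $A_2$. The reduced variety $H_1$ has class
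$$[H_1]=\Bigl(\frac{g!}{16}(g^3+7g^2+18g+24)-3(g+4)2^{g-4}(2^g+1)\Bigr)\lambda_1^2 .$$
\end{thm}

Together with \cite{FGSV}, this determines the components of $H$ for all $g\ge4$. The same picture holds for higher corank. Put $d_k:=k(k+1)/2$. Let $H^{(r)}\subset\A_g$ be the locus where $\T$ has a singular point with Hessian of corank at least $r$, and $\tn^{g-r}\subset H^{(r)}$ the locus where an even two-torsion point has this property. We say that a hypersurface singularity has \emph{type $(r,d)$} if it is analytically given by
$$f(z_1,\dots,z_r)+z_{r+1}^2+\dots+z_g^2=0,$$
where the leading form of $f$ has degree $d$ and an isolated critical point.

\begin{thm}\label{thm:main}
Let $r\ge1$ and $g\ge d_r+5$. Then $H^{(r)}$ has exactly two irreducible components, $\tn^{g-r}$ and $H_1^{(r)}$, both of codimension $d_r+1$. A general theta divisor in the first has a singularity of type $(r,4)$ at a two-torsion point. A general theta divisor in the second has a pair of opposite singularities of type $(r,3)$. The Jacobian locus lies in $H_1^{(r)}$.
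\end{thm}

We also extend the class formula of \cite{FGSV} to higher corank. As in that paper, the cycles are pushforwards from the universal family, with a factor $\frac12$ for $H_1^{(r)}$; see Section \ref{sec:class}. Let $\ell_1,\dots,\ell_g$ be the Chern roots of the Hodge bundle $\EE$. Let $c_k(t)$ be the elementary symmetric functions of the $\ell_i+t/2$, and set $P_r(t):=2^r\det\bigl(c_{r+1-2i+j}(t)\bigr)_{1\le i,j\le r}$.

\begin{thm}\label{thm:class}
For $r\ge1$ and $g\ge d_r+5$, the following hold in $CH^{d_r+1}(\A_g)_\QQ$:
\begin{align*}
[\tn^{g-r}]&=2^{g-2}(2^g+1)\,\lambda_1P_r(\lambda_1/2),\\
2[H_1^{(r)}]+3^r[\tn^{g-r}]&=\frac{d^g}{dt^g}\Bigl(t\,P_r(t)\prod_{i=1}^g(t+\ell_i)\Bigr)\Big|_{t=\lambda_1/2}.
\end{align*}
\end{thm}

We prove that these cycles are reduced only for $r=1$. The bound on $g$ cannot be lowered by more than two. Indeed, for $r+2\le g\le d_r+2$, Corollary \ref{cor:dim} shows that $\A_1\times\A_{g-1}$ is a component of $H^{(r)}$. For $r\ge2$ we leave open the cases $g=d_r+3$ and $g=d_r+4$. Results at the opposite end, where the rank of the Hessian is small, can be found in \cite{GS2}.

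The Prym map is not dominant for $g\ge6$, and we use rank one degenerations instead, following Mumford and Debarre. The main difficulty is to show that every component reaches a part of the boundary that can be analyzed. To this end we move inside the component through ppav containing an elliptic curve, which are dense by the method of Colombo--Pirola \cite{CP} and Izadi \cite{Iz}. We keep the elliptic coordinate of the singular point equal to a torsion point while the curve degenerates, and this controls the limit of the singular point. The result is an induction from $(g-1,r-1)$ to $(g,r)$, starting from Debarre's theorem.

Section \ref{sec:con} contains the dimension estimates. Section \ref{sec:gauss} concerns preimages of linear spaces under the Gauss map, and Section \ref{sec:ex} constructs singularities of types $(r,3)$ and $(r,4)$. The degeneration is set up in Section \ref{sec:deg} and applied to the two components in Sections \ref{sec:null} and \ref{sec:second}. The classes are computed in Section \ref{sec:class}.

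\section{Singular points and conormal spaces}\label{sec:con}

We work over $\CC$ and write $\ee(t)=\exp(2\pi it)$. The theta function $\theta(\tau,z)=\sum_m\ee(\frac12m\cdot\tau m+m\cdot z)$ satisfies the heat equation: its derivative in the direction of a symmetric matrix $q$ is $\frac1{4\pi i}q(\partial)\theta$, where $q(\partial)=\sum q_{ij}\partial_i\partial_j$. We view cotangent vectors to $\HH_g$ as quadratic forms. The gradient and the Hessian of $\theta(\tau,\cdot)$ at $x$ are denoted by $\xi_x$ and $h_x$.

Let $\phi:\X_g\to\A_g$ be the universal family carrying the theta divisor. All moduli spaces are treated as orbifolds, and we pass to level covers when convenient. Let $\cS^r_g\subset\X_g$ be the scheme defined by $\theta=0$, $\xi=0$ and $\operatorname{corank}h\ge r$, so that $H^{(r)}=\phi(\cS_g^r)$.

For $g\ge4$ the scheme $\cS_g^0$ has three irreducible components $\Sn$, $\cS'$, $\cS_{\rm dec}$, lying over $\tn$, $N_0'$, $\A_1\times\A_{g-1}$. A general theta divisor in $\tn$ has one singular point, a general one in $N_0'$ has two, and these are ordinary double points, at which $\cS^0_g$ is smooth. For these facts see \cite{De}, \cite{GS1} and \cite[Introduction, Sections 1--2]{FGSV}.

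Let $\cS^r_{g,\rm null}\subset\Sn$ be the subscheme where the corank is at least $r$. All components of $\cS^r_g$ and $\cS^r_{g,\rm null}$ have dimension at least $d_g-1-d_r$. To study the corank of a symmetric matrix near a point, we eliminate a maximal invertible block and work with the Schur complement.

We use two results on $\A_g$ for $g\ge3$. The first is a case of the Ax--Schanuel theorem \cite[Theorem 1.1]{MPT}. Let $Z\subset\A_g$ be irreducible of codimension $c$, and let $\Lambda$ be an affine space of symmetric matrices. If a component of the intersection of $\Lambda$ with the preimage of $Z$ in $\HH_g$ has dimension greater than $\dim\Lambda-c$, then it maps into a proper weakly special subvariety. If it has positive dimension, it then maps into a proper special subvariety, since $\mathrm{PGSp}_{2g}$ is simple.

The second is that proper totally geodesic submanifolds of $\HH_g$ have real codimension at least $2g-2$ \cite[Theorem 1.2]{BOR}. Thus, if $c\le g-2$, a very general point of $Z$ lies on none of the countably many proper special subvarieties. In particular its endomorphism ring is $\ZZ$.

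Conormal quadrics are a classical tool in this subject, see \cite{AM}, \cite{CvdG}. A related application of Ax--Schanuel to linear spaces of period matrices appears in \cite{ACZ}.

\begin{lm}\label{lm:con}
Let $Z\subset\A_g$ be irreducible of codimension $c\le g-2$, and let $N$ be its conormal space at a general point $\tau$.
\begin{enumerate}
\item[(a)] The set of nonzero forms in $N$ of corank at least $r$ is empty or has dimension at most $c-d_r$.
\item[(b)] $N$ does not contain all the first partials of a nonzero cubic form.
\item[(c)] A general element of $T_\tau Z$ is an invertible matrix.
\end{enumerate}
\end{lm}
\begin{proof}
(a) It is enough to treat the manifold $M$ of forms of corank exactly $r$, which has dimension $d_g-d_r$. Let $I$ be a component, dominating $Z$, of the set of nonzero conormal vectors $(\tau,\varphi)$ with $\varphi\in M$. We work on $\HH_g$, near a general point of $I$. The form $\sum\varphi_{ij}d\tau_{ij}$ vanishes on $I$, so the map
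$$I\to T^*M,\qquad(\tau,\varphi)\mapsto(\varphi,\tau|_{T_\varphi M})$$
has isotropic image. Its fibers therefore have dimension at least $\dim I-d_g+d_r$, which exceeds $d_r-c$ because $\dim I>\dim Z$. Each fiber injects into the intersection of $Z$ with the affine space $\tau+(T_\varphi M)^\perp$ of dimension $d_r$. If the fibers had positive dimension, an open subset of $Z$ would be covered by proper special subvarieties. Hence $\dim I\le d_g-d_r$.

(b) If the cubic depends on exactly $k$ variables, its partials span a $k$-dimensional space of forms of corank at least $g-k$. Then (a) gives $c\ge k+d_{g-k}\ge g$.

(c) Let $q_0\in T_\tau Z$ have maximal rank, and suppose $q_0\xi=0$ with $\xi\neq 0$. Then $\xi\cdot q\xi=0$ for all $q\in T_\tau Z$, since otherwise $q_0+tq$ would have larger rank. So $N$ contains a form of corank $g-1$, contradicting (a).
\end{proof}

\begin{cor}\label{cor:dim}
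Let $Y\subset\cS^r_g$ be a closed irreducible subset such that $Z=\phi(Y)$ has codimension $c\le g-2$. Then $\dim Y\le d_g-1-d_r$. A general theta divisor over $Z$ has no point of multiplicity at least three, and $\sigma:=\dim\Sing\T$ satisfies $\sigma+d_\sigma\le c-1$.
\end{cor}
\begin{proof}
Take a local family over $Z$ of points of constant multiplicity $m\ge2$, and differentiate the vanishing of the derivatives of order $m-2$. By the heat equation, the partials of order $m-2$ of the leading form lie in $N$. For $m\ge3$ this contradicts Lemma \ref{lm:con}(b).

The Hessian therefore defines a morphism from a general fiber $Y_\tau$ to $\PP(N)$. It is finite, being given by sections of the ample bundle $\cO(\T)$. Lemma \ref{lm:con}(a) gives $\dim Y_\tau\le c-1-d_r$. Finally, the tangent spaces to $\Sing\T$ lie in the kernel of the Hessian, so this inequality applies with $r=\sigma$ to a family of $\sigma$-dimensional components of $\Sing\T$.
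\end{proof}

On a simple ppav the Gauss map, defined on the smooth locus of $\T$, has finite fibers. Indeed, a nonzero invariant one-form would vanish on any curve in a fiber. Hence for each $n\ge5$ we can fix a Zariski open set $\A_n^\circ\subset\A_n$, with \emph{complement of codimension at least $n-1$}, over which:
\begin{enumerate}
\item[(i)] $\T$ has multiplicity at most two everywhere, and $2\dim\Sing\T\le n-3$;
\item[(ii)] the Gauss map has finite fibers;
\item[(iii)] $\dim\cS^s_n\le d_n-1-d_s$ for all $s$.
\end{enumerate}
By (i), $\T$ is irreducible over $\A_n^\circ$.

The next lemma detects two-torsion points infinitesimally. Its proof adapts the usual argument with the infinitesimal invariant of a normal function, cf.~\cite{Gr}.

\begin{lm}\label{lm:inf}
Let $Z\subset\A_g$ be irreducible of codimension $c\le g-2$. Let $z(\tau)$ be a holomorphic family of singular points of $\T_\tau$ over a connected smooth open subset of the preimage of $Z$. For general $(\tau,\xi)$ the map $T_\tau Z\to\CC^g$, $q\mapsto q\xi$, is onto. If $z$ is not identically two-torsion, then moreover:
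\begin{enumerate}
\item[(a)] there is no local holomorphic function $\eta$ with $dz=d\tau\cdot\eta$; in particular $z$ is not torsion;
\item[(b)] for general $(\tau,\xi)$ the map $T_\tau Z\to\CC^{g+1}$, $q\mapsto(q\xi,\ \xi\cdot dz(q))$, is onto;
\item[(c)] if $z(\tau)$ is an ordinary double point, then for general $\tau$ the quadratic term $f_2$ of $\theta$ at $z(\tau)$ does not divide the cubic term $f_3$.
\end{enumerate}
\end{lm}
\begin{proof}
The map $q\mapsto q\xi$ fails to be onto exactly when $N$ contains a nonzero product $\xi\xi'$. A quadric has at most two linear factors, so these $\xi$ form a set of dimension at most $c-1\le g-3$ in $\PP^{g-1}$.

(a) Suppose $dz=d\tau\cdot\eta$. Then $q\,d\eta(q')=q'\,d\eta(q)$ for $q,q'\in T_\tau Z$, so the kernel of $d\eta$ annihilates its image. If $d\eta$ had rank $k\ge1$, comparing codimensions would give $c+k\ge kg-\binom k2$, whence $c\ge g-1$. Therefore $z=\tau\eta+\beta$ with $\eta$ and $\beta$ constant. The function
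$$u(\tau,\zeta)=\ee\bigl(\tfrac12\eta\cdot\tau\eta+\eta\cdot\zeta\bigr)\,\theta(\tau,\zeta+\tau\eta+\beta)$$
satisfies the heat equation. Suppose it is not even in $\zeta$ along $Z$, and let $d\ge3$ be the least odd degree occurring in its expansion along $Z$. The derivatives of order $d-2$ at $\zeta=0$ vanish on $Z$, so the partials of order $d-2$ of the degree $d$ term lie in $N$. This contradicts Lemma \ref{lm:con}(b). Thus $\T$ is symmetric about $z$, and $z$ is two-torsion.

(b) Otherwise $\xi\cdot dz(q)=\eta(\xi)\cdot q\xi$, where $\eta$ is a regular function on $\PP^{g-1}$ minus a set of codimension at least two. So $\eta$ is independent of $\xi$, contradicting (a).

(c) Differentiating $\xi_z=0$ gives $4\pi i\,h_z\,dz(q)+\nabla\bigl(q(\partial)f_3\bigr)=0$. Suppose $f_3=f_2\ell$. Since $q(\partial)f_2=0$, we get $dz(q)=-q\ell/(2\pi i)$, again contradicting (a).
\end{proof}

The fibers of $\cS^r_g\to\A_g$ may have positive dimension, so the following is not automatic. It is a symmetric analogue of a theorem of Steffen \cite{St}.

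\begin{prop}\label{prop:pure}
Every component of $H^{(r)}$ has codimension at most $d_r+1$.
\end{prop}
\begin{proof}
Otherwise, on a level cover, there is a smooth locally closed subvariety $U$ of dimension $d_r+2$ meeting $H^{(r)}$ in one point $\tau_0$. Let $U'\subset U$ be a smooth principal divisor through $\tau_0$. Let $J$ be the bundle of relative $2$-jets of $\cO(\T)$ on $\phi^{-1}(U)$, with the section $j$ given by $\theta$. The singular jets of corank at least $r$ form a subvariety $\Sigma\subset J$ of codimension $g+1+d_r$, flat over $U$.

The scheme $R=j^{-1}(\Sigma)$ is nonempty and is supported in the fiber over $\tau_0$. The intersection of $j^![\Sigma]\in CH_1(R)$ with the principal divisor $U'$ has degree zero. By commutativity of Gysin maps it equals $j^![\Sigma|_{U'}]$, which is the intersection of the zero section of $J|_R$ with a nonempty cone of pure dimension $\operatorname{rk}J$. But $J|_R$ is ample, since on the fiber it is an iterated extension of copies of $\cO(\T)$. A cone in an ample bundle meets the zero section positively \cite{FL}, \cite[Section 12.1]{Fu}, a contradiction.
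\end{proof}

\section{Linear sections of the Gauss map}\label{sec:gauss}

Let $(B,\T)$ be a ppav of dimension $n$. Put $V=T_0B$ and $L=\cO(\T)$, let $\T_a$ and $L_a$ denote translates, and write $\theta_v$ for the derivative along $v\in V$. For a subspace $K\subset V$ of dimension $r-1$, we consider the scheme
$$\T_K:=\{y\in\T:\ \theta_k(y)=0\text{ for all }k\in K\}.$$
It is the zero scheme of a section of a rank $r$ bundle $J_K$, an extension of $L$ by $K^\vee\otimes L$. If the Gauss map has finite fibers and $\dim\Sing\T<n-r$, then every component of $\T_K$ has dimension $n-r$ and dominates $\PP(K^\perp)$.

\begin{lm}\label{lm:irr}
Suppose that $B$ is simple, $\sigma=\dim\Sing\T\ge0$, and $n\ge2r+3+\sigma$. Let $a\in B$ be non-torsion. Then $\T_K$ and $\Delta=\T_K\cap\T_a$ are reduced and irreducible, of dimensions $n-r$ and $n-r-1$.
\end{lm}
\begin{proof}
For a curve in $B$ with normalization $C$, the map $\operatorname{Pic}^0(B)\to\operatorname{Pic}^0(C)$ has finite kernel, and $H^1(\cO_B)\to H^1(\cO_C)$ is injective.

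Let $T\subset\T\cap\T_a$ be the locus where $\xi_y$ and $\xi_{y-a}$ are dependent. As in \cite{Mu}, on a complete curve in $T$ missing $\Sing\T\cup\Sing\T_a$, the ratio of the two gradients would trivialize $L\otimes L_a^{-1}$. This is impossible, so $\dim T\le\sigma+1$.

For $0\ne k\in K$, let $R_k\subset\Delta\setminus T$ be the locus where $d\theta_k$ lies in the span of $\xi_y$ and $\xi_{y-a}$. Choose local equations $\theta^i=g_{ij}\theta^j$ of $\T$, and write $d\theta^i_k\equiv c_i\,d\theta^i$ modulo $\xi_{y-a}$ on $R_k$. Then $c_i-c_j=\partial_k\log g_{ij}$. This cocycle represents the contraction of $k$ with the polarization, a nonzero class in $H^1(\cO_B)$. Hence $R_k$ contains no complete curve. Its closure lies in $R_k\cup T$, so $\dim R_k\le\sigma+2$.

Letting $k$ vary in $\PP(K)$, we see that the $r+1$ equations of $\Delta$ have independent differentials outside a set of dimension at most $\sigma+r\le n-r-3$. Thus $\Delta$ is a normal local complete intersection of dimension $n-r-1$. It is connected by the Koszul complex of $J_K\oplus L_a$, since negative line bundles on $B$ have cohomology only in degree $n$. So $\Delta$ is irreducible. Every component of $\T_K$ meets the ample divisor $\T_a$ and hence contains $\Delta$. As $\T_K$ is smooth at a general point of $\Delta$, the claim for $\T_K$ follows.
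\end{proof}

Now let $x\in\Sing\T$ and $K=\ker h_x$. On $K^\perp$, the image of $h_x$, there is the dual quadratic form $h_x^{-1}$. It defines a section
$$\kappa(y):=h_x^{-1}(\xi_y,\xi_y)\in H^0(\T_K,L^2).$$

\begin{lm}\label{lm:kappa}
Under the assumptions of Lemma \ref{lm:irr}, suppose that $x$ is non-torsion and that $f_2\nmid f_3$, where $\theta(x+\zeta)=f_2+f_3+\cdots$. Then $\kappa$ and $\theta(2x-y)$ have no common divisorial component of zeros on $\T_K$.
\end{lm}
\begin{proof}
Suppose they do. By Lemma \ref{lm:irr} with $a=2x$, the section $\kappa$ is the product of $\theta(y-a)$ and a section of $L_{-a}$ on $\T_K$. The bundle $\wedge^jJ_K^\vee\otimes L_{-a}$ is filtered by copies of $L^{-j}\otimes L_{-a}$, so it has no $H^j$ for $1\le j\le r$. The section therefore extends to $B$, and $\kappa=c\,\theta(y-a)\theta(y+a)$ on $\T_K$ for a constant $c$.

We claim that every section of $L^2|_\T$ vanishing on $\T_K$ has the form $\sum\theta_{k_i}\theta_{v_i}$ with $k_i\in K$, $v_i\in V$. We use the Koszul complex of the $\theta_k$ on $\T$. We have $H^0(L|_\T)=V=H^1(\cO_\T)$ and $H^1(L|_\T)=\wedge^2V$, while negative powers of $L|_\T$ have no cohomology below degree $n-1$. So the obstruction comes from the kernel of
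$$\wedge^2K\otimes V\to K\otimes\wedge^2V,\qquad k\wedge k'\otimes v\mapsto k\otimes(k'\wedge v)-k'\otimes(k\wedge v).$$
A tensor in this kernel is skew in its first two indices and symmetric in its last two, hence zero. This proves the claim.

For $Q\in\Sym^2V$, the expression $\theta\,Q(\partial)\theta-Q(\xi,\xi)$ is a section of $L^2$. Choose $Q$ restricting to $h_x^{-1}$ on $K^\perp$, which means $h_xQh_x=h_x$. By the claim, after adding an element of $K\cdot V$ to $Q$, we have on $B$
\begin{equation}\label{eq:g00}
\theta\,Q(\partial)\theta-Q(\xi,\xi)+c\,\theta(y-2x)\theta(y+2x)=c'\theta^2 .
\end{equation}
(Identities of this shape are familiar from the $\Gamma_{00}$ problem of \cite{vGvdG}.)

We expand \eqref{eq:g00} at $y=x+\zeta$, where $\theta(y-2x)=f_2-f_3+\cdots$. The matrix $Qh_x$ is a projector of rank $m=n-r+1\ge5$. The terms of degree two give $c\,\theta(3x)=2-m$. Those of degree three then give
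$$(2m-2-2E)f_3\equiv0\pmod{f_2},\qquad E:=(Qh_x\zeta)\cdot\nabla .$$
The partial Euler operator $E$ preserves the ideal $(f_2)$, and its eigenvalues on cubics lie in $\{0,1,2,3\}$. Since $m\ge5$, we conclude that $f_2\mid f_3$, a contradiction.
\end{proof}

We shall use these results for $r\ge1$ and $n\ge d_r+4$. In this range $2r\le d_r+1\le n-3$, so
\begin{equation}\label{eq:num1}
\dim\Sing\T\le n-r-3\quad\text{over }\A_n^\circ .
\end{equation}
Next, let $B$ be very general in a subvariety of $N_0$ of codimension $d_{r-1}+1$ in $\A_n$. Corollary \ref{cor:dim} gives $\sigma\le\max(0,r-2)$. Since $d_r+4\ge\max(5,3r+1)$,
\begin{equation}\label{eq:num2}
B\text{ is simple and }n\ge2r+3+\sigma .
\end{equation}

\section{Construction of singularities of corank $r$}\label{sec:ex}

\begin{prop}\label{prop:ex}
For $r\ge1$ and $g\ge2r+4$ there is a point of type $(r,4)$ in $\cS^r_{g,\rm null}$, and a point of type $(r,3)$ in $\cS^r_g\setminus\Sn$.
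\end{prop}
\begin{proof}
Put $k=2r$ and consider the complete graph on the vertices $0,\dots,k$. For an oriented edge $e=(i,j)$, define $n_e\in\ZZ^k$ by $n_e\cdot u=u_j-u_i$, where $u_0=0$. The $\pm n_e$ are the minimal vectors of the root lattice $A_k$, with form $\sum n_i^2+(\sum n_i)^2$, and their squares are a basis of $\Sym^2\CC^k$.

Write the period matrix in blocks $\tau,b,\tau''$, with $\tau''$ of size $k$, and add to $\tau''$ a large imaginary multiple of the Gram matrix of $A_k$. The theta function becomes
$$\theta(\tau,z)+\ep\sum_ea_e\bigl(\exp(n_e\cdot u)\,\theta(\tau,z+bn_e)+\exp(-n_e\cdot u)\,\theta(\tau,z-bn_e)\bigr)+O(\ep^2),$$
where $\ep$ is small and the $a_e\in\CC^*$ are arbitrary.

As $g-k\ge4$, we can choose an ordinary double point $x$ of some $\T_{\tau_0}$, either with $x=0$ (the even case) or with $2x\ne0$ (the odd case). By the heat equation, the critical value of $\theta(\tau,\cdot)$ near $x$ is a coordinate on a suitable curve through $\tau_0$. We set it equal to $\ep\delta$ and take $b$ general. The splitting lemma removes the variables $z$ and leaves the function $\ep\,(G+O(\ep))$, where
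$$G=\delta+\sum_ec_e\cosh v_e,\qquad v_e=n_e\cdot u+\tfrac12\log\frac{\theta(\tau_0,x+bn_e)}{\theta(\tau_0,x-bn_e)},$$
and the $c_e\in\CC^*$ are arbitrary.

By the implicit function theorem, it suffices to find a critical point of $G$ of the required type at which the equations for a critical point of corank $r$ are independent in $(u,c)$. We may allow some $c_e$ to vanish, provided there are nearby solutions with all $c_e\ne0$. In the even case everything is even in $u$, so we keep $u=0$ and impose only the equations on the Hessian.

Orient the $r$ triangles $\{0,2i-1,2i\}$ cyclically, and set $c_e=0$ on all other edges. Then $G-\delta$ is a sum of $r$ functions of separate pairs of variables. On each triangle $v_1+v_2+v_3$ is independent of $u$. Take nonzero numbers with $t_1+t_2+t_3=0$. In the even case set $v_e=0$ and $c_e=1/t_e$. In the odd case arrange that $\tanh v_e=t_e$, and set $c_e=1/\sinh v_e$. This is possible because $v_1+v_2+v_3$ is a nonconstant function of $b$ when $2x\ne0$, while
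$$\tanh(v_1+v_2+v_3)=\frac{t_1t_2t_3}{1+t_1t_2+t_2t_3+t_3t_1}.$$
The solutions form a curve, along which each $t_e$ is nonconstant.

In both cases we obtain a critical point. Its Hessian on the plane $\sum\dot v_e=0$ is $\sum\dot v_e^2/t_e$, with kernel spanned by $(t_1,t_2,t_3)$. The fourth, respectively third, derivative along the kernel is $\sum t_e^3=3t_1t_2t_3\ne0$. So $G$ has a critical point of the required type, with Fermat leading form.

The equations belonging to one triangle are independent. In the even case, varying $c_1$ changes the Hessian on the kernel. In the odd case, varying the $c_e$ changes the gradient arbitrarily, and moving $u$ along the kernel changes the Hessian on the kernel but not the gradient.

Finally, consider the entry of the Hessian pairing the kernels of two triangles. Its differential is a combination of the $dc_e$ for the four edges joining their nonzero vertices, and the coefficients are nonzero multiples of $\cosh v_e$. These equal $1$ in the even case, and are nonzero at general points of the above curves in the odd case. So all equations are independent, and a general nearby solution has all $c_e\ne0$.
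\end{proof}

Note that $d_r+5\ge2r+4$. Having type $(r,3)$ is an open condition on $\cS^r_g$, and having type $(r,4)$ is an open condition on $\cS^r_{g,\rm null}$. These singularities are isolated.

\section{Degenerations along an elliptic curve}\label{sec:deg}

From now on $n=g-1$. We write points of $\HH_g\times\CC^g$ as
$$\Omega=\begin{pmatrix}\tau&b\\{}^tb&\omega\end{pmatrix},\qquad z=(x,z_g),$$
and put $w=\ee(\omega/2+z_g)$ and $w'=\ee(\omega/2-z_g)$. The theta function of genus $g$ is
\begin{equation}\label{eq:F}
F=\sum_{j\in\ZZ}w^{j(j+1)/2}\,w'^{\,j(j-1)/2}\,\theta(\tau,x+jb).
\end{equation}
The operator $D=\frac1{2\pi i}\partial/\partial z_g$ multiplies the $j$-th term by $j$.

\begin{prop}\label{prop:deg}
Let $g\ge6$, and let $Y\subset\cS_g^0$ be a closed irreducible subset whose image $Z$ has codimension $c\le g-4$. The preimage of $Y$ in $\HH_g\times\CC^g$ contains a sequence along which $(\tau,b,x)$ converges to a point over $\A_n^\circ$, and such that:
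\begin{enumerate}
\item[(a)] if $Y\subset\Sn$, then $z=0$ and $w=w'\to0$;
\item[(b)] if $Y\not\subset\Sn$, then $w\to0$ and $w'/w^2\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
We start with (b). A general point of $Y$ is not two-torsion, since an odd singular point has multiplicity at least three. Cutting $Y$ with general hyperplanes, we may assume it generically finite over $Z$, with a local section $z(\Omega)$. By Lemma \ref{lm:inf}(b), the map
$$\Psi(\Omega,\xi)=(\xi,\ \Omega\xi,\ \xi\cdot z(\Omega))\in\CC^{2g+1}$$
is a submersion on some open set, to which we restrict. Its coordinates are the values of the functional $\xi$ on a basis of the lattice and on $z$.

Choose a value $\pi_1+i\pi_2$ with $\pi_1,\pi_2\in\QQ^{2g+1}$. The preimage of $\{\pi_1+s\pi_2\}$, for $s$ near $i$, is a germ of dimension $\dim Z-g$ on which $s$ is nonconstant. It injects into $Y$, because a nonzero complex linear functional cannot be real on the lattice. On this germ $\xi$ maps the lattice and $z$ into $\QQ+s\QQ$, with constant coordinates. Thus $\ker\xi$ defines an abelian subvariety, and its complement is an elliptic curve $E$ with varying modulus. Moreover, for $\gamma\in H_1(E,\ZZ)$ the symplectic product $\langle\gamma,z\rangle$ is a rational constant.

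The first $2g$ coordinates of $\pi_1,\pi_2$ determine $H_1(E,\ZZ)=\ZZ\gamma_1+\ZZ\gamma_2$. Having fixed them, we choose the last coordinates so that $\langle\gamma_1,z\rangle$ has a large denominator. Then for some primitive vector $\gamma=\gamma_2+j\gamma_1$, the number $\langle\gamma,z\rangle$ is within $\frac1{20}$ of $\frac14$ modulo $\frac12\ZZ$. Change the symplectic basis so that $\pm\gamma$ is the last standard vector of $\ZZ^g$; this moves $z$ by a half-period. Write $z=\Omega\alpha+\beta$ with $\alpha,\beta$ real. For the right choice of sign, $\alpha_g$ is congruent modulo $\ZZ$ to a constant $\alpha_0\in(-\frac13,-\frac16)$.

The period matrices for which $H_1(E,\ZZ)$ spans a complex line are those with $b=\tau a+a'$, for certain fixed $a,a'\in\QQ^n$. They form a copy of $\HH_n\times\HH_1$ with coordinates $(\tau,\omega-a\cdot b)$. Dividing by sufficiently small congruence subgroups gives an algebraic map $\A'\times M\to\A_g$, where $\A'$ is a level cover of $\A_n$ and $M$ is a modular curve.

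Over $\A'\times M$, consider the points of $Y$ whose image in the elliptic quotient is the given torsion point. This is a closed algebraic set on which $\alpha_g\equiv\alpha_0$. Take a component containing our germ. Its image in $\A'\times M$ is closed, dominates $M$, and has dimension at least $\dim Z-g=d_n-c$. Take the closure of this image in the product of the Satake compactifications. Its fiber over the cusp $i\infty$ of $M$ is nonempty, of codimension at most $c+1\le n-2$ in the first factor. The Satake boundary has codimension $n$, so this fiber has a point over $\A_n^\circ$.

We obtain a sequence in which $\tau$ and $b$ converge and $\operatorname{Im}\omega\to\infty$. We may take $\alpha$ and $\beta$ convergent, with $\alpha_g=\alpha_0$. Then $x$ converges, and
$$|w|\asymp|\ee(\omega)|^{1/2+\alpha_0},\qquad|w'/w^2|\asymp|\ee(\omega)|^{-1/2-3\alpha_0}.$$
Both exponents are positive, which proves (b).

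For (a), choose the basis so that $z=0$, and omit the last coordinate of $\Psi$. The primitive lattice vectors congruent modulo $2$ to the last standard vector have dense directions. So we can choose $\pi_1$ such that $H_1(E,\ZZ)$ contains one of them. An element of $\Gamma_g(2)$ carries it to the standard vector and preserves $z=0$. The rest of the argument is unchanged.
\end{proof}

\section{The theta-null component}\label{sec:null}

\begin{thm}\label{thm:null}
For $r\ge0$ and $g\ge d_r+5$, the scheme $\cS^r_{g,\rm null}$ is irreducible of dimension $d_g-1-d_r$. At its general point it is smooth and the corank equals $r$.
\end{thm}
\begin{proof}
We use induction on $r$, the case $r=0$ being known. The scheme is nonempty by Proposition \ref{prop:ex}. Let $Y$ be a component. It is finite over $\A_g$, so its image has codimension at most $d_r+1\le g-4$, and $\dim Y=d_g-1-d_r$ by Corollary \ref{cor:dim}.

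Put $z=0$ and $w=w'=\ep$ in \eqref{eq:F}. We use the coordinates $(\tau,b,\ep)$ over $\A_n^\circ$, modulo the Jacobi group preserving the zero characteristic. Then $F=\theta(\tau,0)+2\ep\theta(\tau,b)+O(\ep^4)$, and the Hessian is
$$\begin{pmatrix}h_0+O(\ep)&\ep\,(2\xi_b+O(\ep^3))\\ *&\ep\,(2\theta(\tau,b)+O(\ep^3))\end{pmatrix}.$$
These expressions are holomorphic at $\ep=0$, so the closure $\widehat Y$ of the preimage of $Y$ is analytic. By Proposition \ref{prop:deg}(a) it meets $\{\ep=0\}$, in pure dimension $d_g-2-d_r$.

At a point of this intersection let $K=\ker h_0$ and $s=\dim K$. The Schur complement has the form
\begin{equation}\label{eq:schur}
\begin{pmatrix}A&\ep\eta\\ \ep\,{}^t\eta&\ep\mu\end{pmatrix},
\end{equation}
with $A$ of size $s$. At the given point $\eta=2\xi_b|_K$ and $\mu=2\theta(\tau,b)$. In particular $s\ge r-1$.

If $s=r-1$, then $F=A=\eta=\mu=0$ on $\widehat Y$ near the point. For $\ep=0$ these equations say that $\tau\in\cS^{r-1}_{n,\rm null}$ and $b\in\T_K$. All fibers $\T_K$ have dimension $n-r$, by \eqref{eq:num1}. The general one is reduced and irreducible, by \eqref{eq:num2} and Lemma \ref{lm:irr}. By induction, this locus has a single component $\cP$ of dimension
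$$(d_n-1-d_{r-1})+(n-r)=d_g-2-d_r,$$
and at its general point the equations have independent differentials. They define a smooth germ there. Hence at most one $Y$ satisfies $\widehat Y\supset\cP$, and this $Y$ has the stated properties.

It remains to show that $\widehat Y\supset\cP$. Let $W\neq\cP$ be a component of $\widehat Y\cap\{\ep=0\}$. Then $s\ge r$ on $W$. By (iii) and the dimension of $W$, it consists of all $(\tau,b)$ with $\tau$ in some component of $\cS^r_{n,\rm null}$, and $s=r$ generically. Choose a point of $W$ with $s=r$, $b\in\T$ and $\xi_b|_K\ne0$. Near it, the matrix \eqref{eq:schur} has rank at most one on $\widehat Y$, so $\ep\,\eta\,{}^t\eta=\mu A$. Therefore $\widehat Y\cap\{\mu=0\}$ is contained in $\{\ep=0\}$. It is nonempty and of codimension one in $\widehat Y$. So it gives a component of $\widehat Y\cap\{\ep=0\}$ on which $b\in\T$, and this can only be $\cP$.
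\end{proof}

\section{The second component}\label{sec:second}

\begin{thm}\label{thm:second}
For $r\ge0$ and $g\ge d_r+5$, there is exactly one component $\cC^r_g$ of $\cS^r_g$ that is not contained in $\Sn$ and whose image has codimension at most $g-4$. It is generically finite over a subvariety of codimension $d_r+1$. At its general point $\cS^r_g$ is smooth, the corank equals $r$, and for $r\ge1$ the singularity has type $(r,3)$.
\end{thm}

For $r=0$ we have $\cC^0_g=\cS'$. For the rest of the section let $r\ge1$, and assume the theorem for $(n,r-1)$.

We put $y=x+b$ and $\nu=w'/w^2$. Let $L_x$, $L_y$, $L_{2x-y}$ be the corresponding pullbacks of $\cO(\T)$ to $\X_n\times_{\A_n}\X_n$. Then $w$ and $\nu$ are fiber coordinates on the line bundles
$$L_w=L_x\otimes L_y^{-1},\qquad L_\nu=L_x^{-1}\otimes L_y^2\otimes L_{2x-y}^{-1}.$$
We work over $\A_n^\circ$, in a neighborhood of $\{w=0\}$ in the total space of $L_w\oplus L_\nu$. Its part $\{w\nu\ne0\}$ maps to $\X_g$ by a local isomorphism. Formula \eqref{eq:F} becomes
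$$F=\theta(x)+w\,\theta(y)+w^2\nu\,\theta(2x-y)+O(w^5).$$
Let $\nabla$ be the gradient in $x$ with $b$ fixed. The conditions
\begin{equation}\label{eq:chart}
F=0,\quad\nabla F=0,\quad\frac{DF}w=0,\quad
\operatorname{corank}\begin{pmatrix}\nabla^2F&\nabla DF/w\\ *&(D^2F-DF)/w^2\end{pmatrix}\ge r
\end{equation}
are holomorphic. They define an analytic space $\widehat\cS$, which for $w\nu\ne0$ is the pullback of $\cS^r_g$. Its intersection $\cB$ with $\{w=0\}$ is given by
\begin{equation}\label{eq:B}
x\in\cS_n^0,\qquad y\in\T,\qquad
\operatorname{corank}\begin{pmatrix}h_x&\xi_y\\{}^t\xi_y&2\nu\,\theta(2x-y)\end{pmatrix}\ge r .
\end{equation}
Put $p:=d_g-2-d_r=d_n+n-1-d_r$.

\begin{lm}\label{lm:B}
We have $\dim\cB\le p$, and the components of dimension $p$ are of two kinds.
\begin{enumerate}
\item[(a)] There is exactly one, $\cP'$, on which $x$ is not two-torsion. At its general point $\nu\ne0$, the corank equals $r$, and $\widehat\cS$ is smooth of dimension $p+1$.
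\item[(b)] On each of the others, $x$ is an even two-torsion point, $\nu$ is arbitrary, and $\xi_y$ is generically nonzero.
\end{enumerate}
\end{lm}
\begin{proof}
Let $K=\ker h_x$ and $s=\dim K\ge r-1$. By (iii), $x$ moves in dimension at most $d_n-1-d_s$. For $s>r$ the pairs $(y,\nu)$ add at most $n$ dimensions. For $s=r$, condition \eqref{eq:B} forces $\xi_y|_K=0$, so they add at most $n-1$. Both totals are less than $p$.

For $s=r-1$, the fiber over $x$ is
\begin{equation}\label{eq:fib}
\{(y,\nu):\ y\in\T_K,\quad2\nu\,\theta(2x-y)=\kappa(y)\}.
\end{equation}
By \eqref{eq:num1}, every component of $\T_K$ dominates $\PP(K^\perp)$, so $\kappa$ vanishes identically on none of them. Thus \eqref{eq:fib} has dimension $n-r$, and $\dim\cB\le p$.

A component of dimension $p$ dominates a component $Y'$ of $\cS_n^{r-1}$ of dimension $d_n-1-d_{r-1}$ and generic corank $r-1$. The general fibers of $Y'\to\A_n$ are tangent to $K$. Hence the image of $Y'$ has codimension at most $d_{r-1}+r=d_r\le n-4$. By induction, either $Y'\subset\Sn$ or $Y'=\cC^{r-1}_n$.

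In the first case $\theta(2x-y)$ vanishes on $\T$, so \eqref{eq:fib} is $\{\kappa=0\}\times\CC$. Together with \eqref{eq:num1}, this gives (b).

In the second case, a very general $x$ is non-torsion by Lemma \ref{lm:inf}(a). It satisfies $f_2\nmid f_3$: for $r=1$ by Lemma \ref{lm:inf}(c), and for $r\ge2$ because $f_3|_K\ne0$. By \eqref{eq:num2} and Lemmas \ref{lm:irr} and \ref{lm:kappa}, the fiber \eqref{eq:fib} is irreducible. This gives a unique component $\cP'$. At its general point, the equations of $\cB$ are those of the smooth scheme $\cS^{r-1}_n$, those of the smooth scheme $\T_K$, and one equation that can be solved for $\nu$. They are independent, so the $g+1+d_r$ local equations of $\widehat\cS$ are independent too.
\end{proof}

Let $Y\not\subset\Sn$ be a component of $\cS^r_g$ whose image has codimension at most $g-4$. The closure $\widehat Y$ of its preimage is a union of components of $\widehat\cS$, of dimension at least $p+1$. By Proposition \ref{prop:deg}(b) it meets $\{w=0\}$. The intersection is therefore a union of components listed in Lemma \ref{lm:B}.

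\begin{prop}\label{prop:key}
We have $\widehat Y\supset\cP'$.
\end{prop}
\begin{proof}
Suppose not. We pass to a level cover. Every component of $\widehat Y\cap\{w=0\}$ is then the total space of $L_\nu$ over a variety of dimension $p-1$ on which $x$ is an even two-torsion section. On a neighborhood of $\{w=0\}$ in $\widehat Y$, the logarithm of the difference between $x$ and the nearby two-torsion point is a holomorphic section $t$ of $\EE^\vee$, where $\EE$ is the Hodge bundle of $\A_n$. The equation $\nabla F=0$ gives $w\xi_y=O(|t|+|w|^2)$, so $t$ vanishes identically on no local branch. We show that its leading coefficient contradicts the positivity of $\EE$.

On the normalization of $\widehat Y$, let $k/m$ be the minimum of $\operatorname{ord}t/\operatorname{ord}w$ over the finitely many components of $\{w=0\}$. Then $t^m/w^k$ is a holomorphic section of $\Sym^m\EE^\vee\otimes L_w^{-k}$, and it is nonzero on one of these components. That component is finite over the total space of $L_\nu$ over a variety $W$ as above. Multiply the values of the section over the sheets of this finite map, in the symmetric algebra, and then take a nonzero Taylor coefficient in $\nu$. On the normalization of $W$ we obtain a nonzero holomorphic section
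$$\psi\ \text{ of }\ \Sym^{m'}\EE^\vee\otimes M,\qquad m'>0,$$
where $M$ is a product of powers of $L_w$ and $L_\nu$.

Let $\overline W$ be the closure of $W$ over all of $\A_n$. Since $x$ is two-torsion and $y\in\T$, we have
$$\dim(\overline W\setminus W)\le\bigl(d_n-(n-1)\bigr)+(n-1)=d_n,\qquad\dim W=p-1\ge d_n+2 .$$
So $\psi$ extends to the normalization of $\overline W$.

We now use the following theorem of Andr\'e, Corvaja, Zannier and Gao \cite[Section 2.3]{ACZ}. Suppose that an abelian scheme of relative dimension $n$ has no nontrivial endomorphism on any finite cover of the base, and has at least $n$ moduli. Then every non-torsion section takes torsion values on a dense subset of the base. This applies to $y$ over $\overline W$. Indeed, the image of $W$ in $\A_n$ has codimension at most $d_r+1\le n-3$, and $y$ is non-torsion because $\dim W>d_n$.

Choose a smooth point of $\overline W$ where $\psi\ne0$ and $y$ is torsion. Through it passes a component $Z_1$ of the intersection of $\overline W$ with a torsion multisection. The variety $Z_1$ is finite over $\A_n$, and $\dim Z_1\ge p-1-n\ge d_n-(n-2)$. On $Z_1$ the bundle $M$ is numerically trivial, because $\cO(\T)$ has class $\lambda_1/2$ along every torsion section.

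The Satake boundary has codimension at least two in the closure of the image of $Z_1$. Taking complete intersections, we find a complete curve in $Z_1$ through a general point with a general tangent vector $q$. By Lemma \ref{lm:con}(c), the matrix $q$ is invertible. So the Hodge metric on $\EE^\vee$ has seminegative curvature along this curve, and negative definite curvature at the chosen point. Hence $\Sym^{m'}\EE^\vee\otimes M$ has no nonzero section on any finite cover of the curve. This contradicts the existence of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Lemma \ref{lm:B}(a), only one component of $\widehat\cS$ contains $\cP'$. Proposition \ref{prop:key} then shows that there is at most one $Y$. It has dimension $d_g-1-d_r$, and $\cS^r_g$ is generically smooth along it. On the other hand, take a component of $\cS^r_g$ through a point of type $(r,3)$ given by Proposition \ref{prop:ex}. That singularity is isolated, so the component is generically finite over its image, which has codimension at most $d_r+1\le g-4$. This proves existence and the remaining assertions.
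\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:pure}, every component of $H^{(r)}$ has codimension at most $g-4$. By Theorems \ref{thm:null} and \ref{thm:second}, it equals $\tn^{g-r}=\phi(\cS^r_{g,\rm null})$ or $H_1^{(r)}:=\phi(\cC^r_g)$. Both are irreducible of codimension $d_r+1$, and the singularity types follow from Proposition \ref{prop:ex}.

The theta divisor of a general Jacobian has double points of rank at most four \cite{AM}, and $g-4\ge r$. So the Jacobian locus lies in $H^{(r)}$. It does not lie in $\tn$. Hence it lies in $H_1^{(r)}$, and the two components are distinct.
\end{proof}

\section{The classes of the two components}\label{sec:class}

We define the cycles of Theorem \ref{thm:class} by $[\tn^{g-r}]:=\phi_*[\cS^r_{g,\rm null}]$ and $[H_1^{(r)}]:=\frac12\phi_*[\cC^r_g]$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
We may work over $\A_g^\circ$, whose complement has codimension greater than $d_r+1$. There all the degeneracy loci have the expected dimension. The Hessian is a section of $\Sym^2\EE\otimes\cO(\T)$ on $\cS^0_g$, so by \cite{HT} the corank condition has class $P_r(\T)$. There are $2^{g-1}(2^g+1)$ even characteristics, and on each $\T=\lambda_1/2$. This gives the first formula.

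Similarly, $[\cS^r_g]=\T\,P_r(\T)\prod(\T+\ell_i)$. The class $\phi_*(\T-\lambda_1/2)^k$ equals $g!$ for $k=g$ and vanishes otherwise \cite{vdG}. So $\phi_*[\cS^r_g]$ is the right side of the second formula. Only $\cC_g^r$ and $\cS^r_{g,\rm null}$ contribute to this pushforward, and the first has multiplicity one.

At a general point of the second, the equivariant splitting lemma reduces $\theta$ to an even function $c+\frac12A(t,t)+f_4(t)+\cdots$ of $r$ variables. By Theorem \ref{thm:null}, $c$ and the entries of $A$ are coordinates on a transversal slice. The vanishing of the function and of its Hessian determines $c$ and $A$, with $A=-\nabla^2f_4+\cdots$. The remaining equations become $-2\nabla f_4+\cdots=0$. As $f_4$ has an isolated critical point, the multiplicity is $3^r$.
\end{proof}

\begin{prop}\label{prop:red}
For $r=1$ and $g\ge6$, both cycles are reduced. More precisely, a general point of $\tn^{g-1}$ has only one vanishing even theta constant, and a general point of $H_1^{(1)}$ has only two degenerate singular points.
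\end{prop}
\begin{proof}
At a general point of $\cP$, the point $\tau$ is general in $\tn$ and $b$ is general in $\T$. Apart from $F(\ep)$ and $F(-\ep)$, the even theta constants of genus $g$ have as leading coefficients either nonvanishing theta constants of genus $n$, or values at $b/2$ of theta functions with characteristics. The latter are nonzero, because the preimage of $\T$ under multiplication by $2$ is irreducible of class $4\T$. On $\widehat Y$ the equation $\mu=0$ reads $\theta(\tau,b)=2\kappa\ep+O(\ep^2)$. So $F(-\ep)=-8\kappa\ep^2+O(\ep^3)\ne0$ there, which proves the first claim.

At a general point $P$ of $\cP'$ we have $\Sing\T_\tau=\{\pm x\}$, the point $y$ is general in $\T$, and $\nu=\kappa/(2\theta(x-b))$. Let $x(\tau)$ be the critical point of $\theta(\tau,\cdot)$ near $x$, and $\delta(\tau)$ its critical value. Linearizing \eqref{eq:chart} at $P$ determines $dx$ and $d\nu$, and leaves
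$$d\delta=0,\qquad d\,\theta(\tau,x(\tau)+b)=\tfrac32\kappa\,dw .$$
So near $P$ the space $\widehat\cS$ embeds into the space of $(\tau,b)$. Its tangent space at $P$ contains all $b$-directions, and $d(ww')$ vanishes on it.

Let general points $z_1\in\cC^1_g$ tend to $P$, and let $z_2$ be degenerate singular points of the same theta divisors. After translating by periods and passing to a subsequence, the coordinates $(x_2,w_2,w_2')$ converge, with $w_2w_2'=ww'\to0$.

Suppose that $w_2$ has a nonzero limit; the case of $w_2'$ is symmetric. Near the limit, $F$ is holomorphic in $(\tau,b,ww',x_2,w_2)$. At $z_2$, its differential in the first three arguments annihilates the tangent space to $\widehat\cS$ at $z_1$. In the limit we get $\partial F/\partial b=w_2\,\xi_{x_2+b}=0$. Then $x_2$ and $x_2+b$ both lie in $\Sing\T$, which is impossible for general $y$.

Hence $w_2,w_2'\to0$, and after changing the sign of $z_2$ we have $x_2\to x$. Since $\theta(x+b)=0\ne\theta(x-b)$, the equation $DF=0$ gives $w_2'=o(w_2)$. The degeneracy of the Hessian then gives $w_2'/w_2^2\to\kappa/(2\theta(x-b))$. So $z_2\to P$, and $z_2=z_1$ by the embedding above.
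\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
The locus $H$ of \cite{FGSV} is $\phi(\cS'\cap\cS^1_g)$. It contains $H_1:=H_1^{(1)}$, and it contains $\tn^{g-1}$ by \cite{GS1}. So $H=H^{(1)}$. Type $(1,3)$ is type $A_2$, and $P_1(t)=gt+2\lambda_1$. The theorem now follows from Theorems \ref{thm:main} and \ref{thm:class} for $r=1$, together with Proposition \ref{prop:red}.
\end{proof}

\end{document}
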